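\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbb J}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\un}{\underline}
\newcommand{\Equot}{E_{quot}}
\newcommand{\Ered}{E_{red}}
\newcommand{\SP}[1]{\langle #1\rangle}
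\newcommand{\Cour}[1]{[\![#1]\!]}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Jac}{Jac}

\title[Constant-rank and singular Courant reduction]{Constant-rank and singular reduction of Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the coisotropic reduction of Courant algebroids of Bursztyn--Cattaneo--Mehta--Zambon to arbitrary finitely generated constraints. For graded submanifolds of constant rank we give necessary and sufficient conditions for reduction, the last of which comes from a Gauss equation. For invariant constraints with compact zero set, however singular, we prove that the reduced space is partitioned into manifolds carrying Courant algebroids, with no assumption on the null foliation or its holonomy. For proper analytic hamiltonian actions we obtain a Courant version of the Sjamaar--Lerman stratification.
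\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Dirac and generalized complex structures live inside Courant algebroids \cite{lwx}. To impose constraints on them, or to divide them by symmetries, one must therefore first reduce the Courant algebroid. This was done for extended actions in \cite{bcg} and for isotropic subbundles in \cite{LBM,Za}.

Bursztyn, Cattaneo, Mehta and Zambon \cite{BCMZ} traced these constructions, in the isotropic case, to a single source. A Courant algebroid $E\to M$ is encoded by a symplectic $\N$-manifold $\cM$ of degree 2 and a \emph{Courant function} $\Theta$, which has degree 3 and satisfies $\{\Theta,\Theta\}=0$ \cite{royt}. A coisotropic submanifold of $\cM$, with vanishing ideal $\cI$, is encoded by a submanifold $N\subseteq M$, an isotropic subbundle $K\subseteq E|_N$, an involutive subbundle $F\subseteq TN$ and a flat metric $F$-connection $\nabla$ on $K^\perp/K$. Their main theorem \cite[Thm.~6.11]{BCMZ} makes the quotient of $K^\perp/K$ a Courant algebroid over the leaf space of $F$, provided that $F$ is simple, $\nabla$ has trivial holonomy, and $\Theta$ is \emph{reducible}, i.e., $\{\Theta,\cI\}\subseteq\cI$.

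The purpose of this paper is to determine what happens when these hypotheses are dropped, including the hypothesis that $\cI$ defines a submanifold. Call a function $T$ on $\cM$ \emph{admissible} if $\{T,\cI\}\subseteq\cI$. Admissible $f\in C^\infty(M)$ and $e\in\Gamma(E)$ will define functions $\un f$ on a quotient $p\colon N\to\un N$ and sections $\un e$ of a family of pseudo-euclidean spaces $\Ered\to\un N$. The reduced anchor and bracket are always required to satisfy
\begin{equation}\label{eq:red}
\begin{aligned}
p^*\big(\rho_{red}(\un e)\un f\big)&=(\rho(e)f)|_N,\\
p^*\SP{\Cour{\un e_1,\un e_2}_{red},\un e_3}&=\SP{\Cour{e_1,e_2},e_3}|_N .
\end{aligned}
\end{equation}
In the coisotropic case these are the formulas of \cite{BCMZ}.

\subsection*{Statements of results and outline of the paper}

\subsubsection*{Constant-rank reduction}
After preliminaries in \S\ref{sec:prelim}, we describe in \S\ref{sec:rank} the submanifolds of $\cM$ on which the symplectic form has constant rank. They are again given by quadruples $(N,K,F,\nabla)$, but $K$ need not be isotropic and $F\subseteq TM|_N$ need not be tangent to $N$. Put
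\[
F_0=F\cap TN,\qquad K_0=K\cap K^\perp,\qquad \Equot=K^\perp/K_0 .
\]
Constant rank means that $F_0$ and $K_0$ are subbundles, $F_0$ is involutive, and $\nabla$ induces a flat $F_0$-connection on $\Equot$ (Theorem~\ref{thm:rank}).

In \S\ref{sec:smooth} we show that \eqref{eq:red} makes sense exactly when four conditions (D1)--(D4) hold. For coisotropic data they are the reducibility conditions of \cite{BCMZ}. In general they are weaker than reducibility, and they do not imply the Jacobi identity. The anchors and brackets of admissible sections $e_1,\dots,e_4$ then have normal components $\alpha_i\in F/F_0$ and $\beta_{ij}\in K/K_0$. With $\theta_{ijk}=\SP{\Cour{e_i,e_j},e_k}$, the Jacobiator of the reduced bracket is the \emph{Gauss form}
\begin{equation}\label{eq:gauss}
\begin{aligned}
\cG(e_1,e_2,e_3,e_4)={}&\SP{\beta_{12},\beta_{34}}-\SP{\beta_{13},\beta_{24}}+\SP{\beta_{14},\beta_{23}}\\
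&-\alpha_1\theta_{234}+\alpha_2\theta_{134}-\alpha_3\theta_{124}+\alpha_4\theta_{123}.
\end{aligned}
\end{equation}
This gives our first main result, Theorem~\ref{thm:smooth}.

\begin{thm*}[Constant-rank Courant reduction]
Let $E\to M$ be a Courant algebroid with data $(N,K,F,\nabla)$ of constant rank, such that $F_0$ is simple and the connection on $\Equot$ has trivial holonomy. Then \eqref{eq:red} defines a Courant algebroid structure on the quotient $\Ered\to\un N$ of $\Equot$ if and only if {\rm(D1)--(D4)} hold and $\cG=0$.
\end{thm*}

The graded meaning of these conditions is as follows.

\medskip
{\small
\begin{center}
\begin{tabular}{|c|c|}
\hline
$F_0$ involutive, $\nabla$ flat on $\Equot$ & $\cN\hookrightarrow\cM$ of constant rank\\ \hline
(D1)--(D4) & $\Theta-\Xi$ admissible for some $\Xi\in\cI$\\ \hline
Gauss form $\cG$ & $\frac12\{\Xi,\Xi\}$ modulo $\cI$\\ \hline
\end{tabular}
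\end{center}}
\medskip

\subsubsection*{Singular reduction}
In \S\ref{sec:singular} we remove the regularity assumptions. Now $\cI$ is any locally finitely generated sheaf of homogeneous ideals, and $N$ is the zero set of its degree 0 part. We let $\un N$ be the quotient of $N$ that identifies points not separated by global admissible functions. The fibre of $\Ered$ at $p(x)$ is the space of values at $x$ of global admissible sections, modulo the radical of the pairing. Our second main result combines Theorems~\ref{thm:local} and~\ref{thm:global}.

\begin{thm*}[Singular Courant reduction]
Let $E\to M$ be a Courant algebroid, and let $\cI$ be locally finitely generated with $\{\Theta,\cI\}\subseteq\cI$.
\begin{itemize}
\item[(a)] $N$ is canonically partitioned into foliated manifolds, whose local leaf spaces carry compatible reduced Courant algebroids.
\item[(b)] If $N$ is compact, or more generally if $\cI$ is complete (Definition~\ref{def:complete}), then $\un N$ is canonically partitioned into smooth manifolds, over each of which \eqref{eq:red} makes $\Ered$ a Courant algebroid.
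\end{itemize}
If $\Theta$ is only admissible modulo $\cI$, each conclusion holds if and only if the Gauss form vanishes on the admissible sections involved.
\end{thm*}

For a coisotropic submanifold, the manifolds in (a) are the components of $N$, and (a) gives back the theorem of \cite{BCMZ}. Part (b) is new already for compact coisotropic data, since it asks for neither a simple foliation nor trivial holonomy. Examples in \S\ref{subsec:sharp} show that (b) is false without completeness, that it is false without finite generation, and that a locally finite partition need not exist.

\subsubsection*{Hamiltonian reduction}
Admissible generalized complex (GC) structures descend to all these reductions (\S\ref{sec:gc}). In \S\ref{sec:ham} we treat hamiltonian actions at nonzero and at singular momentum levels, and we allow stabilizers. For a proper action of a group $G$ which is locally real analytic, the zero level has an invariant Whitney stratification such that $S/G$ carries a reduced Courant algebroid for every stratum $S$ (Theorem~\ref{thm:SL}).

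\begin{remark}[Earlier work]
That the description of graded coisotropic reduction extends to constant rank is asserted, without details, in \cite[Rem.~1.2]{BCMZ}. Non-isotropic reductions of exact Courant algebroids appear in \cite{bcg}. Li-Bland \cite{LB} gives a sufficient condition of Marsden--Ratiu type for general Courant algebroids. It plays the role of reducibility, and we claim no novelty for constant-rank reduction of a reducible $\Theta$. Our \S\ref{sec:rank} and \S\ref{subsec:descent} follow the scheme of Cattaneo and Zambon \cite{CZ} in degree 1, from which we take the idea of admissibility modulo $\cI$; they give sufficient conditions for the reduced Jacobi identity.

Courant algebroids on local leaf spaces are due to Vaisman \cite{Vai}, and a sheaf-theoretic reduction by involutive isotropic submodules is given in \cite{KSSV}. Bursztyn and Carvalho \cite{BC} attach a differential graded Courant--Dorfman algebra to any hamiltonian action, and identify its cohomology with a Courant algebroid when the action is regular. Singular quotients of Dirac and GC manifolds by groups are studied in \cite{JRS,Gold}. The use of flows of invariant objects to cut a singular quotient into manifolds goes back to Sjamaar--Lerman \cite{SL} and \'Sniatycki \cite{Sn}. Our proof of (b) also borrows from Molino's construction of the basic manifold of a foliation \cite{Mol,MM}.
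\hfill$\diamond$
\end{remark}

\subsection*{Notation and conventions}
Manifolds are Hausdorff, second countable and without boundary. Ranks of bundles may depend on the connected component. For a subbundle $K\subseteq E|_N$, the sheaf $\Gamma_{E,K}$ consists of the sections of $E$ with values in $K$ along $N$. Sections of the Atiyah algebroid $\mathbb A_E$ are metric derivations $a=(X,D)$ of $E$, with symbol $\sigma(a)=X$. A foliation is \emph{simple} if its leaves are the fibres of a surjective submersion. A flat connection along it has \emph{trivial holonomy} if the bundle is a pullback from the leaf space, with its pullback connection \cite[\S5.1]{BCMZ}. Repeated upper and lower indices are summed.

\section{Ideals and reducible functions}\label{sec:prelim}

\subsection{Functions of degree 3}
Let $E\to M$ be a pseudo-euclidean vector bundle and $\cM$ the corresponding symplectic $\N$-manifold, see \cite{royt} and \cite[\S3.2]{BCMZ}. The sheaf $C_\cM$ is generated by $C^\infty_M$, $\Gamma_E$ and $\Gamma_{\mathbb A_E}$, in degrees 0, 1 and 2. Its Poisson bracket has degree $-2$, is the commutator on $\Gamma_{\mathbb A_E}$, and satisfies
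\[
\{e_1,e_2\}=\SP{e_1,e_2},\qquad \{(X,D),f\}=Xf,\qquad \{(X,D),e\}=De .
\]
We abbreviate $T(s_1,\dots,s_k)=\{\cdots\{T,s_1\},\dots,s_k\}$.

Any function $\Theta$ of degree 3 defines an anchor and a bracket by $\rho(e)f=\Theta(e,f)=\Theta(f,e)$ and $\Cour{e_1,e_2}=\Theta(e_1,e_2)$. Writing $\rho_i=\rho(e_i)$, $e_{ij}=\Cour{e_i,e_j}$ and $\theta_{ijk}=\SP{e_{ij},e_k}$, one has
\begin{gather}
\theta_{123}+\theta_{132}=\rho_1\SP{e_2,e_3},\qquad
\theta_{123}+\theta_{213}=\rho_3\SP{e_1,e_2},\label{eq:sym}\\
\Cour{fe_1,ge_2}=fg\,e_{12}+f(\rho_1g)e_2-g(\rho_2f)e_1+g\SP{e_1,e_2}\rho^*df.\label{eq:leib}
\end{gather}
We call an anchor and a bracket with these properties an \emph{almost Courant structure}. It is a Courant algebroid structure if and only if its Jacobiator
\[
\Jac(e_1,e_2,e_3,e_4)=\SP{\Cour{e_1,e_{23}}-\Cour{e_{12},e_3}-\Cour{e_2,e_{13}},e_4}
\]
vanishes. (The anchor then preserves brackets, as one sees by replacing $e_3$ with $fe_3$.)

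\begin{lemma}\label{lem:jac}
For an almost Courant structure,
\begin{equation}\label{eq:jac}
\begin{aligned}
\Jac(e_1,e_2,e_3,e_4)={}&\rho_1\theta_{234}-\rho_2\theta_{134}+\rho_3\theta_{124}-\rho_4\theta_{123}\\
&-\SP{e_{12},e_{34}}+\SP{e_{13},e_{24}}-\SP{e_{14},e_{23}}.
\end{aligned}
\end{equation}
If the structure is defined by $\Theta$, this equals $-\frac12\{\Theta,\Theta\}(e_1,e_2,e_3,e_4)$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym},
\begin{align*}
\SP{\Cour{e_1,e_{23}},e_4}&=\rho_1\theta_{234}-\SP{e_{23},e_{14}},\\
\SP{\Cour{e_2,e_{13}},e_4}&=\rho_2\theta_{134}-\SP{e_{13},e_{24}},\\
\SP{\Cour{e_{12},e_3},e_4}&=\rho_4\theta_{123}-\rho_3\theta_{124}+\SP{e_{12},e_{34}},
\end{align*}
which gives \eqref{eq:jac}. For $Q=\{\Theta,\cdot\}$ we have $Qe_{12}=\{Q^2e_1,e_2\}+\{Qe_1,Qe_2\}$ and $Q^2=\frac12\{\{\Theta,\Theta\},\cdot\}$. Bracketing with $e_3$ and $e_4$ gives the second claim.
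\end{proof}

\subsection{Admissible functions}
Let $\cI\subseteq C_\cM$ be a sheaf of homogeneous ideals, and let $N$ be the zero set of $\cI_0$. The admissible functions form a sheaf of Poisson algebras $\fN$, the normalizer of $\cI$. Admissibility can be tested on generators of $\cI$. The sheaf $\cJ=\cI\cap\fN$ is an ideal in $C_\cM$ and a Poisson ideal in $\fN$.

From now on $\Theta$ is a Courant function.

\begin{defi}\label{def:weak}
We say that $\Theta$ is \emph{weakly reducible} if $\Theta=\Theta'+\Xi$ with $\Theta'\in\fN_3(M)$ and $\Xi\in\cI_3(M)$. Its \emph{Gauss form} is then defined on local admissible sections by
\[
\cG(e_1,e_2,e_3,e_4)=\tfrac12\{\Xi,\Xi\}(e_1,e_2,e_3,e_4)|_N .
\]
\end{defi}

Two choices of $\Xi$ differ by a section of $\cJ$, so $\cG$ does not depend on the choice. It vanishes if $\Theta$ is reducible.

\begin{lemma}\label{lem:weak}\
\begin{itemize}
\item[(a)] Let $\{\psi_\lambda\}$ be a partition of unity subordinate to a cover $\{U_\lambda\}$. If $\Xi_\lambda\in\cI(U_\lambda)$ and each $T-\Xi_\lambda$ is admissible, then so is $T-\sum\psi_\lambda\Xi_\lambda$. In particular, weak reducibility is a local property.
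\item[(b)] Let $\Theta=\Theta'+\Xi$ be weakly reducible. The right-hand sides of \eqref{eq:red} are the same for $\Theta$ and $\Theta'$. On admissible sections, the Jacobiator of $\Theta'$ restricts to $\cG$ on $N$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\phi\in\cI$ we have $\{\sum\psi_\lambda\Xi_\lambda,\phi\}\equiv\sum\psi_\lambda\{\Xi_\lambda,\phi\}\equiv\{T,\phi\}$ modulo $\cI$, which is (a). Iterated brackets of a section of $\cI$ with admissible functions stay in $\cI$. This gives the first claim of (b). The second follows in the same way from Lemma~\ref{lem:jac}, since $\{\Theta,\Theta\}=0$ implies $\{\Theta',\Theta'\}\equiv-\{\Xi,\Xi\}$ modulo $\cI$.
\end{proof}

\section{Submanifolds of constant rank}\label{sec:rank}

\subsection{Geometric data}
Let $\cN\subseteq\cM$ be a submanifold with body $N$. Shrinking $M$, we assume that $N$ is closed. By \cite[\S2.3]{BCMZ}, $\cN$ amounts to subbundles $K\subseteq E|_N$ and $\widetilde K\subseteq\mathbb A_E|_N$ with $\widetilde K\cap\wedge^2E|_N=K\wedge E|_N$, and its ideal is generated by
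\[
\cI_0=\{f: f|_N=0\},\qquad \cI_1=\Gamma_{E,K},\qquad \cI_2=\Gamma_{\mathbb A_E,\widetilde K}.
\]
Put $F=\sigma(\widetilde K)\subseteq TM|_N$. For $X\in F_x$ and $e\in\Gamma_{E,K^\perp}$, choose $(X,D)\in\widetilde K_x$ and set
\[
\nabla_Xe=De \bmod K_x\ \in E_x/K_x .
\]
This is well defined because $K\wedge E$ maps $K^\perp$ to $K$. It is a version of the pseudo-connections of \cite{LB}. Concretely, any subbundles $K$ and $F$ together with a metric connection on $E$ define a submanifold, for which $\nabla$ is that connection modulo $K$, and all submanifolds arise in this way. From the definitions,
\[
\fN_0=\{f: df|_F=0\},\qquad \fN_1=\{e\in\Gamma_{E,K^\perp}:\nabla e=0\}.
\]

Write $X_\phi=\{\phi,\cdot\}$. At $x\in N$, the components of $\cT_x\cN$ in degrees $0,-1,-2$ are $T_xN$, $K_x^\perp$, $\Ann(F_x)$. Those of $\cT_x\cN^\omega=\{(X_\phi)_x:\phi\in\cI\}$ are $F_x$, $K_x$, $\Ann(T_xN)$. So the \emph{null space} $\cT_x\cN\cap\cT_x\cN^\omega$ has components
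\[
F_0=F\cap TN,\qquad K_0=K\cap K^\perp,\qquad \Ann(TN+F).
\]

\begin{defi}
The submanifold $\cN$ has \emph{constant rank} if every vector in every null space is $(X_\phi)_x$ for a local section $\phi$ of $\cJ$.
\end{defi}

In ordinary symplectic geometry this is the usual notion. It also has the matrix form used in \cite{CZ}. Choose homogeneous $\phi_i\in\cJ$ and $\chi_j\in\cI$ whose hamiltonian vectors at $x$ are bases of the null space and of a complement to it in $\cT_x\cN^\omega$. A homogeneous matrix is invertible when its degree 0 part is. Hence, near $x$,
\begin{equation}\label{eq:block}
\text{the $\phi_i$ and $\chi_j$ generate $\cI$, and $(\{\chi_j,\chi_k\})$ is invertible.}
\end{equation}
Conversely, the existence of such generators implies constant rank.

\subsection{Geometric characterization}
We regard $\Equot=K^\perp/K_0$ as the subspace $K_0^\perp/K$ of $E|_N/K$. Suppose that $F_0$ and $K_0$ are subbundles and that
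\begin{equation}\label{eq:induce}
\nabla_Xk=0\qquad\text{for all }X\in F_0,\ k\in\Gamma_{E,K_0}.
\end{equation}
For such $X,k$ and $e\in\Gamma_{E,K^\perp}$ we get $\SP{De,k}=X\SP{e,k}-\SP{e,Dk}=0$. So $\nabla_Xe$ lies in $\Equot$ and depends only on the class $[e]\in\Gamma(\Equot)$. Thus $\nabla$ induces a metric $F_0$-connection on $\Equot$.

\begin{thm}\label{thm:rank}
The submanifold $\cN$ has constant rank if and only if
\begin{itemize}
\item[(i)] $F_0$ and $K_0$ are subbundles, and $F_0$ is involutive;
\item[(ii)] \eqref{eq:induce} holds, and the induced $F_0$-connection on $\Equot$ is flat.
\end{itemize}
\end{thm}

The proof needs a supply of admissible functions. Call $\phi$ \emph{tangential} if it lies in $\cI_0$ or $\cI_1$, or lies in $\cI_2$ and has symbol tangent to $N$.

\begin{lemma}\label{lem:extend}
Suppose that $F_0$ is a subbundle. Let $T$ be homogeneous, with $\{\phi,T\}\in\cI$ for all tangential $\phi$. Then $T$ is congruent modulo $\cI_0C_\cM$ to an admissible function $T'$.
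\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weak}(a) we may work locally. Take $b_i\in\cI_2$ whose symbols give a frame of $F/F_0\subseteq TM|_N/TN$, and $y^j\in\cI_0$ with $\{b_i,y^j\}=\delta_i^j$ on $N$. Put
\begin{equation}\label{eq:extend}
T'=T-y^j\{b_j,T\}.
\end{equation}
Then $\{b_i,T'\}\in\cI_0C_\cM$. For tangential $\phi$ we have $\{\phi,y^j\}\in\cI_0$, so $\{\phi,T'\}\in\cI$. The $b_i$ and the tangential functions generate $\cI$.
\end{proof}

A function on $N$ is \emph{basic} if it is annihilated by $F_0$.

\begin{lemma}\label{lem:enough}
Assume {\rm(i)} and {\rm(ii)}, and let $x\in N$.
\begin{itemize}
\item[(a)] Every basic function, and every section of $K^\perp$ with flat class, has an admissible extension.
\item[(b)] The differentials at $x$ of germs of $\fN_0$ and $\cJ_0$ fill $\Ann(F_x)$ and $\Ann(T_xN+F_x)$. The values of germs of $\fN_1$ and $\cJ_1$ fill $K_x^\perp$ and $(K_0)_x$.
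\item[(c)] A homogeneous function $T$ lies in $\cI$ if and only if all degree 0 functions $T(s_1,\dots,s_k)$, with $s_i$ local sections of $\fN_0$ or $\fN_1$, vanish on $N$.
\item[(d)] The symbols at $x$ of germs of $\fN_2$ and $\cJ_2$ fill $T_xN$ and $(F_0)_x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:extend} to an arbitrary extension.

(b) Given $\xi\in\Ann(F_x)$, choose $f$ near $x$ with $d_xf=\xi$ and $f|_N$ basic. If $\xi$ kills $T_xN$, take $f|_N=0$. The correction \eqref{eq:extend} does not change $d_xf$. By flatness, every vector of $K_x^\perp$ extends to a local section of $K^\perp$ with flat class, and every vector of $(K_0)_x$ extends to a section of $K_0$. Now use (a).

(c) Necessity is clear. For sufficiency we use induction on the degree, degree 0 being trivial. By induction $X_s(T)\in\cI$ for all $s$ in $\fN_0$ or $\fN_1$. These $X_s$ are tangent to $\cN$, and by (b) their values span the negative-degree part of $\cT_x\cN$. So they generate the partial derivatives along all coordinates of $\cN$ of positive degree. A function of positive degree killed by these derivatives is zero, so $T|_\cN=0$.

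(d) Let $X$ be a vector field on $N$ near $x$ with $[X,\Gamma_{F_0}]\subseteq\Gamma_{F_0}$. Its value at $x$ can be prescribed. Let $\Delta$ be the derivation of $\Equot$ with symbol $X$ that kills a chosen flat orthonormal frame. It is metric and preserves flat sections. There is an orthogonal decomposition
\[
E|_N=R\oplus R'\oplus(K_0\oplus K_0^*),\qquad K^\perp=R\oplus K_0,\quad K=R'\oplus K_0 .
\]
Let $D$ act by $\Delta$ on $R\cong\Equot$, and by differentiation along $X$ on the other summands, using a metric connection on $R'$, a connection on $K_0$ and its dual. Extend it off $N$ to $a=(X,D)\in\Gamma_{\mathbb A_E}$. Then $a$ preserves $\cI_0$, $\Gamma_{E,K}$ and $\Gamma_{E,K^\perp}$.

Let $b=(X',D')\in\cI_2$ be tangential. The symbol of $\{a,b\}$ lies in $F_0$ along $N$. For admissible $e$ we have $DD'e\in\Gamma_{E,K}$, and also $D'De\in\Gamma_{E,K}$ because $[De]$ is flat. So $\{a,b\}\in\cI$ by (c). Lemma~\ref{lem:extend} now gives $a'\in\fN_2$ with symbol $X$ along $N$. If $X\in\Gamma_{F_0}$, then $\Delta=\nabla_X$, so $a\in\cI$ by (c) and $a'\in\cJ_2$.
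\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
If (i) and (ii) hold, then $\cN$ has constant rank by parts (b) and (d) of the lemma.

Conversely, assume constant rank. Then $F_0$ and $K_0$ are spanned by smooth sections. Being intersections of subbundles, they are subbundles. Any $(X,D)\in\cJ_2$ preserves $\Gamma_{E,K}$, hence also $\Gamma_{E,K^\perp}$. The symbols of such derivations span $F_0$, so \eqref{eq:induce} holds and $\nabla_X[e]=[De]$. Since $\cJ_2$ is closed under commutators, $F_0$ is involutive and the connection is flat.
\end{proof}

\section{Constant-rank reduction of Courant algebroids}\label{sec:smooth}

In this section $\cN$ has constant rank, with data $(N,K,F,\nabla)$.

\subsection{Weakly reducible Courant functions}\label{subsec:descent}
Consider the following conditions, in which $f,e,e_1,e_2$ are local and admissible.
\begin{itemize}
\item[(D1)] $\rho(K^\perp)\subseteq TN+F$.
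\item[(D2)] $\rho(K_0)\subseteq F$.
\item[(D3)] $(\rho(e)f)|_N$ is basic.
\item[(D4)] $\Cour{e_1,e_2}|_N$ lies in $K+K^\perp$, and its class modulo $K$ is a flat section of $\Equot$.
\end{itemize}
When $K$ is isotropic and $F\subseteq TN$, these are conditions (R1)--(R4) of \cite[Thm.~6.5]{BCMZ}.

\begin{thm}\label{thm:weak}
The following are equivalent:
\begin{itemize}
\item[(a)] $\Theta$ is weakly reducible;
\item[(b)] conditions {\rm(D1)--(D4)} hold;
\item[(c)] for local admissible arguments, $(\rho(e)f)|_N$ and $\theta_{123}|_N$ are basic, and they vanish if one argument lies in $\cJ$.
\end{itemize}
\end{thm}

\begin{proof}
We compare (b) and (c) using Lemma~\ref{lem:enough}(b). The vanishing of $(\rho(e)f)|_N$ for $f\in\cJ_0$ is (D1), its vanishing for $e\in\cJ_1$ is (D2), and its being basic is (D3). Assume these. If one of $e_1,e_2,e_3$ lies in $\cJ_1$, the right-hand sides of \eqref{eq:sym} vanish on $N$. It is therefore enough to test the vanishing of $\theta_{123}|_N$ for $e_3\in\cJ_1$, where it says that $e_{12}|_N$ lies in $K_0^\perp=K+K^\perp$. The class of $e_{12}$ is then flat if and only if its pairings $\theta_{123}|_N$ with all flat sections are basic. So (b) and (c) are equivalent.

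If (a) holds, we may compute the functions in (c) with $\Theta'\in\fN$. They then lie in $\fN_0$, and in $\cJ_0$ if one argument lies in $\cJ$. This gives (c).

Assume (c). We claim that $\{\phi,\Theta\}\in\cI$ for $\phi\in\cJ$ of degree at most 2. In degrees 0 and 1 this is immediate from Lemma~\ref{lem:enough}(c). In degree 2 it follows from the same lemma and the identity
\[
\{\phi,\Theta\}(s_1,\dots,s_k)=\sigma(\phi)\big(\Theta(s_1,\dots,s_k)\big)-\sum_i\Theta(s_1,\dots,\{\phi,s_i\},\dots,s_k),
\]
because $\sigma(\phi)|_N$ lies in $F_0$ and $\{\phi,s_i\}\in\cJ$.

We now apply Dirac's correction for second class constraints. Take local generators as in \eqref{eq:block}, solve $t^j\{\chi_j,\chi_k\}=\{\Theta,\chi_k\}$, and put $\Xi=t^j\chi_j$. The brackets of $\Theta-\Xi$ with the $\chi_k$ lie in $\cI$ by construction, and those with the $\phi_i$ lie in $\cI$ by the claim. Lemma~\ref{lem:weak}(a) gives (a).
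\end{proof}

\subsection{The Gauss equation}
Assume (D1)--(D4), and let the $e_i$ be admissible. Let $\alpha_i$ be the class of $\rho_i|_N$ in $(TN+F)/TN=F/F_0$. If $h\in C^\infty(M)$ and $h|_N$ is basic, the derivative $\alpha_ih$ is a well-defined function on $N$. Let $\beta_{ij}$ be the second component of $e_{ij}|_N$ in the orthogonal decomposition
\begin{equation}\label{eq:orth}
(K^\perp+K)/K_0=\Equot\oplus K/K_0 .
\end{equation}

\begin{thm}[Constant-rank reduction of Courant algebroids]\label{thm:smooth}
Suppose that $F_0$ is simple, with leaf space $\un N$, and that the connection on $\Equot$ has trivial holonomy, with quotient $\Ered\to\un N$.
\begin{itemize}
\item[(a)] $\Ered$ has an almost Courant structure satisfying \eqref{eq:red} if and only if {\rm(D1)--(D4)} hold. This structure is unique.
\item[(b)] In that case $p^*\Jac_{red}(\un e_1,\dots,\un e_4)=\cG(e_1,\dots,e_4)$, and $\cG$ is given by \eqref{eq:gauss}. So $\Ered$ is a Courant algebroid if and only if \eqref{eq:gauss} vanishes.
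\end{itemize}
\end{thm}

\begin{proof}
(a) By Lemma~\ref{lem:enough}(a),
\[
C^\infty(\un N)=\fN_0(M)/\cJ_0(M),\qquad \Gamma(\Ered)=\fN_1(M)/\cJ_1(M).
\]
It follows that an admissible germ of degree 0 or 1 at a point of $N$ agrees with a global admissible function modulo $\cJ$. Since sections of $\cJ$ can be cut off, every such germ is the germ of a global admissible function. Hence \eqref{eq:red} implies condition (c) of Theorem~\ref{thm:weak}.

Conversely, that condition says that the right-hand sides of \eqref{eq:red} are functions on $\un N$ depending only on the reduced arguments. The first is a derivation in $\un f$ and is $C^\infty(\un N)$-linear in $\un e$. The second is $C^\infty(\un N)$-linear in $\un e_3$. So they define a unique anchor and bracket, which inherit \eqref{eq:sym} and \eqref{eq:leib}.

(b) Write $\Theta=\Theta'+\Xi$. The $\Theta'$-bracket of admissible sections is an admissible lift of the reduced bracket. So $p^*\Jac_{red}=\cG$ by Lemma~\ref{lem:weak}(b).

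Decompose $\rho_i|_N=Y_i+Z_i$, with $Y_i$ in $TN$ and $Z_i$ in $F$. Since $Z_i$ kills admissible functions, $Y_i$ projects to $\rho_{red}(\un e_i)$. Hence, whenever $h|_N=p^*\un h$,
\[
(\rho_ih)|_N=p^*(\rho_{red}(\un e_i)\un h)+\alpha_ih .
\]
By \eqref{eq:orth},
\[
\SP{e_{ij},e_{kl}}|_N=p^*\SP{\Cour{\un e_i,\un e_j}_{red},\Cour{\un e_k,\un e_l}_{red}}+\SP{\beta_{ij},\beta_{kl}}.
\]
Substitute these into \eqref{eq:jac} for $E$, whose left-hand side is zero. The pulled-back terms add up to $p^*\Jac_{red}$, by \eqref{eq:jac} for $\Ered$. The remaining terms add up to minus the right-hand side of \eqref{eq:gauss}.
\end{proof}

Formula \eqref{eq:gauss} is local, so it holds without the assumptions on the leaf space and the holonomy. If $\Theta$ is reducible, then $\{\Theta,e_i\}$ and $e_{ij}$ are admissible, so $\alpha=\beta=0$. The next examples show that each line of \eqref{eq:gauss} can obstruct reduction, and that $\cG$ can vanish when $\Theta$ is not reducible.

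\begin{ex}[Dimensional reduction]
Let $M=N\times\R$, with coordinate $t$ on $\R$, and let $E=TM\oplus T^*M$ be twisted by a closed 3-form $H$. Let $\cI$ be generated by $t$ and the Lie derivative $\pounds_{\partial_t}$. Then $K=0$, $F=\R\partial_t$, $\Ered=E|_{t=0}$, and (D1)--(D4) hold trivially. Since $\alpha\neq0$, the function $\Theta$ is never reducible. Computing with sections independent of $t$ gives
\[
\cG(e_1,\dots,e_4)=-(dt\wedge\pounds_{\partial_t}H)(\rho_1,\dots,\rho_4)|_{t=0}.
\]
So $\Ered$ is a Courant algebroid exactly when the pullback of $H$ to $N\times\{t\}$ has zero $t$-derivative at $t=0$.
\hfill$\diamond$
\end{ex}

\begin{ex}[The Pontryagin form]
Split a transitive Courant algebroid as $E=(TM\oplus T^*M)\oplus\mathcal Q$, where $\mathcal Q$ is a bundle of quadratic Lie algebras, and let $R\in\Omega^2(M,\mathcal Q)$ be the curvature of the splitting \cite{CSX}. Take $N=M$, $F=0$ and $K=\mathcal Q$. Again (D1)--(D4) hold. Here $\alpha=0$ and $\beta_{ij}=R(\rho_i,\rho_j)$, so $\cG$ is the Pontryagin form $\frac12\SP{R\wedge R}$. Reduction is possible exactly when this form vanishes, whereas reducibility would force $R=0$.
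\hfill$\diamond$
\end{ex}

\section{Singular reduction of Courant algebroids}\label{sec:singular}

Let $\cI$ now be any locally finitely generated sheaf of homogeneous ideals. Its zero set $N$ can be any closed subset of $M$.

\subsection{Pieces of the reduced space}
Put $\cA=\fN(M)$. Let $p\colon N\to\un N$ be the topological quotient that identifies two points when all $f\in\cA_0$ agree on them. For $y=p(x)$, the form $\SP{e,e'}(x)$ on $\cA_1$ depends only on $y$, because $\SP{e,e'}\in\cA_0$. Let $(\Ered)_y$ be the quotient of $\cA_1$ by the radical of this form. It is a pseudo-euclidean subquotient of $E_x$. In the setting of Theorem~\ref{thm:smooth}, this agrees with the notation used there.

\begin{defi}
A \emph{piece} is a subset $Y\subseteq\un N$ with a manifold structure such that
\begin{itemize}
\item[(P1)] the functions $\un f|_Y$, $f\in\cA_0$, are smooth, and their differentials span $T^*Y$;
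\item[(P2)] $\dim(\Ered)_y$ is constant on $Y$;
\item[(P3)] for all $a\in\cA_2$ and $y\in Y$ there is $v\in T_yY$ with $v\un f=\un{\{a,f\}}(y)$ for all $f\in\cA_0$.
\end{itemize}
\end{defi}

This notion does not involve $\Theta$. As with leaves of a foliation, the topology of a piece may be finer than the subspace topology.

\begin{prop}\label{prop:piece}
Over a piece $Y$, the spaces $(\Ered)_y$ form a pseudo-euclidean vector bundle for which the sections $\un e$ are smooth. If $\Theta$ is weakly reducible, this bundle has a unique almost Courant structure satisfying \eqref{eq:red} on $p^{-1}(Y)$. It is a Courant algebroid if and only if $\cG(e_1,\dots,e_4)$ vanishes on $p^{-1}(Y)$ for all $e_i\in\cA_1$.
\end{prop}

\begin{proof}
Given $y\in Y$, choose $e_1,\dots,e_r\in\cA_1$ inducing a basis of $(\Ered)_y$. Put $h=\det(\SP{e_i,e_j})\in\cA_0$, and let $V\subseteq Y$ be the open set where $\un h\neq0$. By (P2), the $\un e_i$ form a basis at each point of $V$. By Cramer's rule, each $e\in\cA_1$ satisfies
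\begin{equation}\label{eq:cramer}
he=c^ie_i+n,\qquad c^i\in\cA_0,\quad n\in\cA_1,\quad \un n|_V=0 .
\end{equation}
So $\un e$ has smooth coefficients in the frame $\un e_i$. This proves the first claim.

By Lemma~\ref{lem:weak}(b), we may use the anchor and bracket of $\Theta'\in\cA_3$ in place of those of $\Theta$. Then $\cA_1$ is closed under the bracket and contains $\rho^*df=\{\Theta',f\}$ for all $f\in\cA_0$. Apply (P3) to $a=\{\Theta',e\}$. We get a vector field $v_e$ on $Y$, unique and smooth by (P1), with $v_e\un f=\SP{\un e,\un{\rho^*df}}$. Its value at a point depends only on the value of $\un e$ there. So $\rho_{red}(\un e)=v_e$ defines an anchor, and $\rho_{red}^*d\un f=\un{\rho^*df}$.

Suppose that $n\in\cA_1$ and $\un n|_V=0$. For $e,e'\in\cA_1$, \eqref{eq:sym} gives
\begin{align*}
\SP{\Cour{e,n},e'}&=\rho(e)\SP{n,e'}-\SP{n,\Cour{e,e'}},\\
\SP{\Cour{n,e},e'}&=\rho(e')\SP{n,e}-\SP{\Cour{e,n},e'}.
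\end{align*}
The anchors act on $Y$ as vector fields, so both expressions vanish over $V$. Thus the classes of $\Cour{e,n}$ and $\Cour{n,e}$ vanish on $V$.

Define a bracket over $V$ by $\Cour{\un e_i,\un e_j}_{red}=\un{\Cour{e_i,e_j}}$ and \eqref{eq:leib}. The identities \eqref{eq:sym} hold on the frame, and by \eqref{eq:leib} their defects are tensorial. So this is an almost Courant structure. For $e,e'\in\cA_1$, the difference
\[
\un{\Cour{e,e'}}-\Cour{\un e,\un e'}_{red}
\]
is $\cA_0$-bilinear by \eqref{eq:leib}. It vanishes on the frame, and it vanishes when $\un e|_V$ or $\un e'|_V$ is zero. By \eqref{eq:cramer} it vanishes on $V$ for all $e,e'$. So \eqref{eq:red} holds. Since \eqref{eq:red} determines the anchor and the brackets of a frame, the structure is unique, and the local structures glue.

The map $e\mapsto\un e$ preserves brackets, so $\Jac_{red}(\un e_1,\dots,\un e_4)$ pulls back to $\cG(e_1,\dots,e_4)$. Finally, $\Jac_{red}$ is a differential operator in each argument. By (P1), $\cA_0$ contains local coordinates on $Y$, and hence all polynomials in them. So every finite jet of a section of $\Ered|_Y$ is the jet of some $\un e$. Therefore $\Jac_{red}$ vanishes identically once it vanishes on these sections.
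\end{proof}

It remains to produce pieces. Finite generation is used only in the following lemma. A function $a=(X,D)$ of degree 2 integrates to isometries of $E$ covering the local flow $\gamma_t$ of $X$. These induce Poisson isomorphisms $\Phi_t^*$ from the stalk of $C_\cM$ at $\gamma_t(x)$ to the stalk at $x$, with $\frac d{dt}\Phi_t^*T=\Phi_t^*\{a,T\}$.

\begin{lemma}\label{lem:flow}
If $a$ is a local section of $\fN_2$, its flow preserves $\cI$, $\fN$ and $N$.
\end{lemma}

\begin{proof}
It suffices to treat each $\cI_k$. By subdividing trajectories, we may work near one point and with small $t$. There $\cI_k$ is generated over $C^\infty_M$ by finitely many $T_i$, and $\{a,T_i\}=c_i^jT_j$ with smooth $c_i^j$. Hence
\[
\tfrac d{dt}\Phi_t^*T_i=(c_i^j\circ\gamma_t)\,\Phi_t^*T_j .
\]
Let $g(t)$ be the smooth invertible matrix solving $\dot g=(c\circ\gamma_t)g$ with $g(0)=1$. Uniqueness for linear differential equations gives $\Phi_t^*T_i=g_i^j(t)T_j$.
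\end{proof}

We use Sussmann's orbit theorem \cite{Sus} in the following form. Let a family of local vector fields be invariant under its own flows. Then its orbits are connected immersed submanifolds, whose tangent spaces are spanned by the values of the family.

\subsection{Local reduction}
A \emph{transversal (almost) Courant algebroid}, cf.\ \cite{Vai}, consists of a foliated manifold $(S,F_S)$, a pseudo-euclidean bundle $E_S\to S$ with a flat metric $F_S$-connection, and (almost) Courant structures on the local quotients of $E_S$ which agree on overlaps. If $F_S$ is simple and the holonomy is trivial, this is the same as an (almost) Courant structure on the global quotient.

By Lemma~\ref{lem:flow}, the orbit theorem applies to the symbols of local sections of $\fN_2$, and $N$ is a union of orbits. For such an orbit $S$ and $x\in S$, let $(F_S)_x\subseteq T_xS$ be the common kernel of the differentials of germs of $\fN_0$. Let $(E_S)_x$ be the stalk of $\fN_1$ modulo the radical of $\SP{\cdot,\cdot}(x)$.

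\begin{thm}\label{thm:local}
Let $\Theta$ be weakly reducible. For every orbit $S\subseteq N$, the triple $(S,F_S,E_S)$ is a transversal almost Courant algebroid, in a unique way such that admissible sections are flat and \eqref{eq:red} holds along $S$. It is a transversal Courant algebroid if and only if $\cG$ vanishes along $S$ on local admissible sections. In particular this holds if $\Theta$ is reducible.
\end{thm}

\begin{proof}
The flows act transitively on $S$ and preserve $\fN$. So the codimension $d$ of $(F_S)_x$ in $T_xS$ and the dimension $r$ of $(E_S)_x$ are constant. Fix $x\in S$. On a neighbourhood $U\subseteq M$ of $x$, choose admissible $f=(f_1,\dots,f_d)$ and $e_1,\dots,e_r$ realizing these numbers. Let $V\subseteq S\cap U$ be a neighbourhood of $x$ in $S$ on which $f$ is a submersion with connected fibres and $(\SP{e_i,e_j})$ is invertible.

Then $F_S=\ker df$ on $V$, so $F_S$ is an involutive subbundle, and every element of $\fN_0(U)$ is a smooth function of $f$ on $V$. Replace $M$ by $U$. The set $p(V)$ is then identified with the open set $f(V)\subseteq\R^d$, and it is a piece. Indeed (P1) is clear, the dimension in (P2) is $r$, and (P3) holds because symbols of admissible functions are tangent to $S$.

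We have $E_S|_V=p^*\Ered$, which gives $E_S|_V$ a smooth structure and a flat metric $F_S$-connection. Any admissible germ at a point of $V$ is smooth and flat, since its pairings with the $e_i$ are admissible. So these structures do not depend on the choices. Proposition~\ref{prop:piece} gives the almost Courant structure over $p(V)$ and the criterion for the Jacobi identity. The structures obtained from $U$ and $U'$ agree locally with the one obtained from $U\cap U'$, by the uniqueness in that proposition.
\end{proof}

For a submanifold of constant rank, Lemma~\ref{lem:enough} shows that the orbits are the components of $N$, with $F_S=F_0$ and $E_S=\Equot$. So Theorem~\ref{thm:local} contains \cite[Thm.~6.11]{BCMZ}.

\subsection{Global reduction}

\begin{defi}\label{def:complete}
The ideal $\cI$ is \emph{complete} if for all $a\in\cA_2$ and $x\in N$ there is $a'\in\cA_2$ whose symbol is a complete vector field and equals $\sigma(a)$ at $x$.
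\end{defi}

\begin{lemma}\label{lem:complete}
If $N$ is compact, or more generally if some $h\in\cA_0$ is proper on $N$, then $\cI$ is complete.
\end{lemma}

\begin{proof}
Take $\lambda\in C_c^\infty(\R)$ with $\lambda(h(x))=1$. The function $\lambda(h)$ is admissible by the chain rule. Take $\psi\in C_c^\infty(M)$ equal to 1 near the compact set $N\cap h^{-1}(\operatorname{supp}\lambda)$. Near each point of $N$, the function $\psi\lambda(h)$ equals $\lambda(h)$ or $0$, so it is admissible. Put $a'=\psi\lambda(h)a$. For compact $N$, use $h=0$.
\end{proof}

Let $P$ be the group generated by the flows of those $a\in\cA_2$ whose symbols are complete. By Lemma~\ref{lem:flow} it acts on $\cA$ by automorphisms, and hence on $\un N$ by homeomorphisms.

\begin{thm}[Singular reduction of Courant algebroids]\label{thm:global}
Let $\cI$ be locally finitely generated and complete. Then every $P$-orbit $Y\subseteq\un N$ is canonically a connected piece, and its closure is a union of orbits. If $\Theta$ is reducible, \eqref{eq:red} makes each $\Ered|_Y$ a Courant algebroid. If $\Theta$ is weakly reducible, this holds if and only if $\cG$ vanishes on $\cA_1$.
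\end{thm}

\begin{proof}
The claim about closures holds for any action by homeomorphisms. By Proposition~\ref{prop:piece}, it remains to show that $Y$ is a piece. Write $Y=p(S)$ for a $P$-orbit $S\subseteq N$. By the orbit theorem and completeness, $S$ is a connected immersed submanifold with
\begin{equation}\label{eq:TS}
T_xS=\{\sigma(a)(x):a\in\cA_2\}.
\end{equation}
Give $Y$ the quotient topology of the manifold $S$.

Let $S'$ be any orbit with $p(S')=Y$, and let $V\subseteq S$ be open. We claim that $S'\cap p^{-1}(p(V))$ is open in $S'$. Suppose that $p(x')=p(x)$ with $x'\in S'$ and $x\in V$. Choose elements of $\cA_2$ whose symbols are complete and form a basis of $T_{x'}S'$. Let $\gamma_t=\gamma^1_{t_1}\circ\dots\circ\gamma^m_{t_m}$ be the composition of their flows. For small $t\in\R^m$, the points $\gamma_t(x')$ fill a neighbourhood of $x'$ in $S'$, and $\gamma_t(x)\in V$. Since $p(\gamma_t(x'))=p(\gamma_t(x))$, the claim follows.

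The claim shows that $p\colon S\to Y$ is open and that the topology of $Y$ does not depend on $S$. In particular $Y$ is second countable. It is Hausdorff because the continuous functions $\un f$ separate its points.

The dimension $d$ of $\{d_x(f|_S):f\in\cA_0\}$ is constant on $S$, since $P$ is transitive on $S$ and preserves $\cA_0$. Near $x\in S$, choose $f=(f_1,\dots,f_d)$ in $\cA_0$ and a neighbourhood $V$ on which $f$ is a submersion with connected fibres. Every element of $\cA_0$ is a smooth function of $f$ on $V$. So $\un f\colon p(V)\to f(V)$ is bijective. It is also continuous and open, hence a chart. Since every admissible function is smooth in every such chart, any two charts are compatible, even if they come from different orbits $S$.

Thus $Y$ is a manifold satisfying (P1), and $p\colon S\to Y$ is a submersion. Condition (P2) holds because $P$ is transitive on $Y$. By \eqref{eq:TS}, condition (P3) holds with $v=p_*\sigma(a)(x)$.
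\end{proof}

\subsection{Examples and sharpness}\label{subsec:sharp}
In the first two examples the data are coisotropic and $\Theta$ is reducible, but one of the other hypotheses of \cite[Thm.~6.11]{BCMZ} may fail.

\begin{ex}[Non-simple foliations]
Let $F$ be a transversely parallelizable foliation of a compact connected manifold $M$. Take the standard Courant algebroid, $N=M$, $K=F$ and the Bott connection. Admissible sections are sums of projectable vector fields and basic 1-forms. By Molino's theory \cite{Mol,MM}, $\un N$ is the manifold of leaf closures, and the projectable vector fields modulo $\Gamma(F)$ are the sections of a Lie algebroid $A\to\un N$. The anchors of admissible sections span $TM$, so there is a single orbit, and $\Ered$ is the double $A\oplus A^*$. For a Lie $\g$-foliation with dense leaves one gets the quadratic Lie algebra $\g\ltimes\g^*$.
\hfill$\diamond$
\end{ex}

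\begin{ex}[Holonomy]\label{ex:hol}
Let $B$ be a closed 2-form on $Z$, let $M=Z\times S^1$ with angle $\vartheta$, and twist $TM\oplus T^*M$ by $d\vartheta\wedge B$. Let $\cI$ be generated by the section $k=\partial_\vartheta$ and by $\{\Theta,k\}$. Then $\un N=Z$, and $\cI$ is complete by Lemma~\ref{lem:complete}. Modulo multiples of $k$, the admissible sections are the $X+\xi_\vartheta$, with $X\in\mathfrak X(Z)$ and $\xi_\vartheta\in\Omega^1(Z)$, such that
\begin{equation}\label{eq:hol}
\partial_\vartheta\xi_\vartheta=-i_XB .
\end{equation}
So the holonomy is the gauge transformation by $-B$, and periodicity forces $i_XB=0$. Hence $(\Ered)_z=L_z\oplus L_z^*$, where $L_z$ consists of the values at $z$ of vector fields in $\ker B$. If $B$ has constant rank, $Z$ is a piece and $\Ered$ is the double of the Lie algebroid $\ker B$.
\hfill$\diamond$
\end{ex}

\begin{ex}[Completeness cannot be dropped]
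In Example~\ref{ex:hol}, take $Z=\R^3$ and $B=dy\wedge dz$, and delete $\{x\le0\}\times\{\vartheta=0\}$ from $M$. The foliation is still simple and $\un N=\R^3$. Equation \eqref{eq:hol} forces $i_XB=0$ for $x>0$, hence for $x\ge0$. It is solvable for every $X$ supported in $x<0$. So $\dim\Ered$ is 6 for $x<0$ and 2 for $x\ge0$. The section $\partial_x$ is admissible, so by (P3) a piece through the origin would contain an interval of the $x$-axis around it. This contradicts (P2). Thus no piece contains the origin.
\hfill$\diamond$
\end{ex}

\begin{ex}[Finite generation cannot be dropped]
Let $E=T\R\oplus T^*\R$ be standard, and let $\cI$ consist of the functions on $\cM$ whose coefficients vanish on $[0,1]$. These coefficients vanish there to infinite order, so every function is admissible. The space $\un N=[0,1]$ is compact. No piece contains $0$, since $\partial_x$ would have to be tangent to it.
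\hfill$\diamond$
\end{ex}

\begin{ex}[Local finiteness can fail]\label{ex:cantor}
With the same $E$, let $\cI$ be generated by $f$ and $df$, where the zero set of $f$ is a Cantor set. Then $\Theta$ is reducible and $\un N$ is that Cantor set.
\hfill$\diamond$
\end{ex}

\section{Reduction of GC structures}\label{sec:gc}

A GC structure is a skew-symmetric endomorphism $\J$ of $E$ with $\J^2=-1$ whose Nijenhuis tensor
\begin{equation}\label{eq:nij}
\Theta(\J e_1,\J e_2,e_3)+\Theta(\J e_1,e_2,\J e_3)+\Theta(e_1,\J e_2,\J e_3)-\Theta(e_1,e_2,e_3)
\end{equation}
vanishes. We view $\J$ as a function of degree 2.

\begin{prop}\label{prop:gc}
An admissible GC structure induces a GC structure on every reduced Courant algebroid constructed in \S\ref{sec:smooth} and \S\ref{sec:singular}.
\end{prop}

\begin{proof}
The map $\J=\{\J,\cdot\}$ preserves admissible sections. Being skew, it preserves the radicals. So $\J_{red}\un e=\un{\J e}$ is well defined and skew, with square $-1$. By \eqref{eq:red} and \eqref{eq:nij}, its Nijenhuis tensor vanishes on the sections $\un e$, which span the fibres.
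\end{proof}

\begin{ex}
A graded interpretation of GC reduction under the condition $\J K\cap K^\perp\subseteq K$, as in \cite[Prop.~6.1]{Za}, is left aside in \cite[\S7.1]{BCMZ}. It can now be given. Start from coisotropic data satisfying the hypotheses of \cite[Thm.~6.11]{BCMZ}. Suppose that $\J K\cap K^\perp$ has constant rank and lies in $K$, and put $K'=K+\J K$. Then $K'\cap K'^\perp=K\cap K'^\perp=K\cap\J K$, and counting dimensions gives
\[
K'^\perp/(K'\cap K'^\perp)\cong K^\perp/K .
\]
Let $\cN'$ be the submanifold defined by $K'$ and $\widetilde K+K'\wedge E$. By Theorem~\ref{thm:rank} it has constant rank, with the same quotient $\Ered$. Its admissible sections are admissible for $\cN$, so it yields the same Courant algebroid. Suppose that the endomorphism of $K^\perp/K$ induced by $\J|_{K'^\perp}$ is parallel. Then $\J$ preserves $K'$ and the admissible sections of $\cN'$, so it is admissible for $\cN'$ by Lemma~\ref{lem:enough}(c). Proposition~\ref{prop:gc} applies, although $\J$ need not preserve $K$.
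\hfill$\diamond$
\end{ex}

\section{Momentum maps and hamiltonian reduction}\label{sec:ham}

Let $\widetilde\g=\h[2]\oplus\fa[1]\oplus\g$ be a finite-dimensional differential graded Lie algebra, with differential $\delta$. A \emph{hamiltonian action} on $E$ \cite[\S8]{BCMZ} is a morphism of differential graded Lie algebras
\[
\widetilde\mu^\sharp\colon\widetilde\g\to\big(C_\cM(M)[2],\{\Theta,\cdot\}\big).
\]
Its components are given by maps $\mu\colon M\to\h^*$, $\varrho\colon\fa\to\Gamma(E)$ and $\varphi\colon\g\to\Gamma(\mathbb A_E)$. We assume that the $\g$-actions on $E$, $\fa$ and $\h$ integrate to a connected Lie group $G$.

Extend $c\in\h^*$ by zero to $\widetilde\g$, and let $\cI$ be generated by the functions $\phi_\xi=\widetilde\mu^\sharp\xi-c(\xi)$. Then $N=\mu^{-1}(c)$ and
\begin{equation}\label{eq:mom}
\{\phi_\xi,\phi_\eta\}=\phi_{[\xi,\eta]}+c([\xi,\eta]),\qquad \{\Theta,\phi_\xi\}=\phi_{\delta\xi}.
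\end{equation}
So $\cI$ is finitely generated and $\Theta$ is reducible, for every $c$. Write $K_x=\varrho(\fa)(x)$ for $x\in N$, and let $G_c$ be the identity component of the stabilizer of $c$.

\subsection{Arbitrary momentum levels}

\begin{thm}\label{thm:ham}\
\begin{itemize}
\item[(a)] Suppose that $c$ is a regular value of $\mu$, that $\varrho$ and $\sigma\circ\varphi$ are pointwise injective along $N$, and that $G_c$ acts freely and properly on $N$. Then $\big(K^\perp/(K\cap K^\perp)\big)/G_c$ is a Courant algebroid over $N/G_c$.
\item[(b)] Suppose that $G$ is compact and $c$ is arbitrary, or that $G$ acts properly on $M$ and $c=0$. Then $\cI$ is complete and $\un N=\mu^{-1}(c)/G_c$. So this space is partitioned into manifolds carrying reduced Courant algebroids.
\end{itemize}
\end{thm}

For the proper case we need to average. Let $W_x\subseteq E_x$ be the space of values at $x$ of local sections $e$ with $\SP{e,\varrho(\fa)}\subseteq\cI_0$.

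\begin{lemma}\label{lem:average}
Suppose that $G$ acts properly and $c=0$. Then $\cA=\cA^G+\cI(M)$. For $x\in N$, the fibre $(\Ered)_{p(x)}$ is $W_x^{G_x}$ modulo the radical of the pairing.
\end{lemma}

\begin{proof}
By \eqref{eq:mom}, $\cI\subseteq\fN$. Let the $\phi_i$ correspond to a basis of $\widetilde\g$; the group $G$ acts linearly on their span. Let $T\in\cA$. By a partition of unity, $\{\varphi(u),T\}=T^i(u)\phi_i$ with $T^i(u)$ linear in $u\in\g$. Integrate this along paths from $1$ to $g$, chosen locally to depend smoothly on $g$, and patch by a partition of unity on $G$. We obtain $g^*T-T=\widehat T^i(g)\phi_i$ with coefficients smooth in $g$.

Fix a right Haar measure. By properness there is a smooth $\kappa\ge0$ with $\int_G\kappa(gx)\,dg=1$ for all $x$, the integrand being compactly supported in $g$, locally uniformly in $x$. The function $\int_Gg^*(\kappa T)\,dg$ is invariant. It differs from $T$ by $\big(\int_G(g^*\kappa)\widehat T^i(g)\,dg\big)\phi_i$, which lies in $\cI(M)$. This proves the first claim.

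Sections of $\cI_1$ lie in the radical. So it remains to show that the values at $x$ of elements of $\cA_1^G$ fill $W_x^{G_x}$. An invariant section is admissible if and only if $\SP{e,\varrho(\fa)}\subseteq\cI_0$. This condition is $C^\infty(M)$-linear, and it is preserved by averaging because $\varrho$ and $\mu$ are equivariant. Given $w\in W_x^{G_x}$, take $e$ satisfying the condition with $e(x)=w$. Take a bump function $\psi\ge0$ at $x$ with $\int_G\psi(gx)\,dg=1$. Then $\int_Gg^*(\psi e)\,dg$ lies in $\cA_1^G$. By properness, its value at $x$ tends to $w$ as the support of $\psi$ shrinks. The values form a linear subspace of $E_x$, which therefore contains $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
(a) The regularity assumptions say that $\xi\mapsto(X_{\phi_\xi})_x$ is injective for $x\in N$. So $\cI$ defines a submanifold \cite[\S2.4]{BCMZ}, with $\cT_x\cN^\omega\cong\widetilde\g$. By \eqref{eq:mom}, the null space corresponds to the kernel of $c([\cdot,\cdot])$, and $\phi_\xi\in\cJ$ for $\xi$ in this kernel. Hence $\cN$ has constant rank, $F_0$ is tangent to the $G_c$-orbits, and the connection on $\Equot$ comes from the $G_c$-action. Theorem~\ref{thm:smooth} applies.

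(b) Admissible functions are constant on the $G_c$-orbits in $N$, and $G$-invariant functions on $M$ are admissible.

Let $G$ be compact. There is a proper invariant function on $M$, so $\cI$ is complete by Lemma~\ref{lem:complete}. Choose a complement $\mathfrak m$ of $\g_c$ in $\g$ and a small slice $\Sigma\subseteq\h^*$ at $c$. Near $N$ there is a unique small smooth $u(x)\in\mathfrak m$ with $\exp(-u(x))\mu(x)\in\Sigma$. If $f$ is $G_c$-invariant, then $x\mapsto f(\exp(-u(x))x)$ is $\g$-invariant near $N$ and equals $f$ on $N$. Cutting it off away from $N$ gives an element of $\cA_0$. So $\cA_0$ separates the $G_c$-orbits in $N$.

Let $G$ act properly and let $c=0$. Invariant functions separate orbits, so $\un N=N/G$. Given $a\in\cA_2$ and $x\in N$, write $a=\bar a+j$ with $\bar a\in\cA_2^G$ and $j\in\cI_2(M)$. Then $\sigma(j)(x)=\sigma(\varphi(u))(x)$ for some $u\in\g$. Take an invariant function $\psi$ with $\psi(x)=1$ whose support is compact modulo $G$. The symbols of $\psi\bar a$ and $\varphi(u)$ are complete and commute. So $a'=\psi\bar a+\varphi(u)$ is as in Definition~\ref{def:complete}.
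\end{proof}

\subsection{Locally finite stratifications}
Example~\ref{ex:cantor} is the zero level of a hamiltonian action with $\h=\fa=\R$ and $\g=0$. So local finiteness needs a hypothesis. Call the action \emph{locally analytic} if every orbit in $N$ has an invariant neighbourhood over which the pairing, the $G$-action, $\mu$ and $\varrho$ are real analytic, for some analytic structures on $M$ and $E$. The Courant bracket need only be smooth.

\begin{thm}\label{thm:SL}
Let $G$ act properly and let $c=0$. Assume one of the following:
\begin{itemize}
\item[(a)] $0$ is a regular value of $\mu$, and $K$ has constant rank;
\item[(b)] the action is locally analytic.
\end{itemize}
Then $\mu^{-1}(0)$ has a locally finite $G$-invariant Whitney stratification such that, for every stratum $S$, the quotient $S/G$ is a manifold over which $\Ered$ is a Courant algebroid. In case {\rm(a)} the strata are the components of the orbit type manifolds, and $(\Ered)_{p(x)}=(K_x^\perp/K_x)^{G_x}$.
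\end{thm}

We use the slice theorem and the orbit type stratification \cite[Ch.~2]{DK}, and three facts on subanalytic sets \cite{vdDM,Tamm}.
\begin{itemize}
\item[(S1)] Bounded sets definable in the o-minimal structure $\R_{an}$ are subanalytic. In a definable family, the dimension and the number of components are definable functions of the parameter, with finitely many values. The components of a subanalytic set form a locally finite family.
\item[(S2)] In a subanalytic set of dimension at most $d$, the points near which it is a $d$-dimensional $C^\infty$ submanifold form a subanalytic set, whose complement has dimension less than $d$.
\item[(S3)] For disjoint subanalytic submanifolds $S'$ and $S$, the points of $S$ where Whitney's condition (b) fails for $(S',S)$ form a subanalytic set of dimension less than $\dim S$.
\end{itemize}

\begin{proof}
Put $r(x)=\dim(\Ered)_{p(x)}$. Let $P'$ be the group generated by $G$ and by the flows of the elements of $\cA_2^G$ with complete symbol. It preserves $N$, $r$ and the orbit types.

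Suppose that $S\subseteq N$ is a $P'$-invariant submanifold, of a single orbit type, on which $r$ is constant. We claim that $S/G$ is a piece. By the slice theorem it is a manifold with local coordinates given by invariant functions on $M$. This is (P1), and (P2) is assumed. By Lemma~\ref{lem:average}, it suffices to check (P3) for $a\in\cI_2(M)$ and for $a\in\cA_2^G$. In the first case $v=0$. In the second, an invariant cutoff makes the symbol complete, so it is tangent to $S$. This proves the claim. By Proposition~\ref{prop:piece}, it remains to stratify $N$ by such submanifolds.

(a) Here $\cI_0$ is the vanishing ideal of the manifold $N$, so $W_x=K_x^\perp$, and $K$ is isotropic by \eqref{eq:mom}. Since $G_x$ is compact, $(K_x^\perp)^{G_x}/K_x^{G_x}=(K_x^\perp/K_x)^{G_x}$, and this space is nondegenerate. Its dimension is locally constant on each orbit type manifold. So the components of these manifolds are as required.

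(b) Put $\tau(x)=(r(x),\dim G_x,|\pi_0G_x|)$. We first show that, in each local analytic structure, the level sets of $\tau$ are subanalytic and locally finite in number. The condition defining $W_x$ is a linear system
\[
\SP{e,\varrho(w_i)}=t_i^j\,\mu^*h_j
\]
in the unknowns $e$ and $t_i^j$, where the $w_i$ and $h_j$ are bases of $\fa$ and $\h$. Its coefficients are analytic. By Oka's coherence theorem, its sheaf of analytic solutions is locally generated by finitely many of them. Formal power series are flat over convergent ones, so the Taylor series of a smooth solution is a formal combination of these generators. Thus, locally, $W_x$ is spanned by the values of finitely many analytic sections.

For $x$ in a small closed ball, all the $G_x$ lie in one compact subset of $G$. So the families $G_x$ and $W_x^{G_x}$ are definable in $\R_{an}$ there. By Lemma~\ref{lem:average} and (S1), $\tau$ is definable there too, with finitely many values.

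Start from $N^m=N$, where $m=\dim M$, and proceed downwards. Let $S^d$ be the set of points of $N^d$ near which $N^d$ is a $d$-dimensional $C^\infty$ submanifold, $\tau|_{N^d}$ is constant, and Whitney's condition (b) holds for all pairs $(S^{d'},N^d)$ with $d'>d$. Put $N^{d-1}=N^d\setminus S^d$. By (S1)--(S3) and induction, $N^d$ is closed and, in each local analytic structure, subanalytic of dimension at most $d$. So the components of the $S^d$ form a locally finite Whitney stratification of $N$.

The construction uses only $N$, $\tau$ and the smooth structure of $M$. So each $S^d$ is $P'$-invariant, and so are its components, because $P'$ is generated by connected groups. Stabilizers of points near $x$ are conjugate to subgroups of $G_x$. A closed subgroup of $G_x$ with the same dimension and the same number of components equals $G_x$. Hence each stratum has a single orbit type.
\end{proof}

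By Proposition~\ref{prop:gc}, an invariant GC structure with $\J\varrho(\fa)\subseteq\cI_1$ descends to all the quotients $S/G$. Unlike in symplectic reduction \cite{SL}, orbit types alone do not suffice in case (b).

\begin{ex}
Let $E$ be the standard Courant algebroid of $\R^n$, with $n\ge2$. Take $\g=\h=0$, $\fa=\R$ and $\varrho(1)=d|x|^2$. There is one orbit type. Admissible sections are the $X+\xi$ with $X|x|^2=0$, and such an $X$ vanishes at the origin. So $\Ered$ is zero at the origin, while over $\R^n\setminus\{0\}$ it is the double of the foliation by spheres.
\hfill$\diamond$
\end{ex}

\end{document}
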